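# The Galois group of the elliptic hypergeometric equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains and Spiridonov proved that the order $n$ difference equation satisfied by elliptic hypergeometric integrals has Galois group containing $SL_n$ for generic parameters. They deduced a uniqueness theorem for the elliptic Dixon integrals. We remove the genericity assumption. For every order and all incommensurate $p,q$, we decide when the equation is irreducible and compute its Galois group whenever it is. Besides $GL_n$, there are symplectic and orthogonal families, a dihedral family, and projectively finite cases of orders 2 and 3. Among irreducible equations, the uniqueness theorem fails only in the symplectic family. We also prove differential transcendence results in every order.

## 1. Introduction

### 1.1. The equation

Let $\Lambda=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$, let $E=\mathbb C/\Lambda$, and let $K$ be the field of elliptic functions of $x$. Fix $h\in\mathbb C$ of infinite order in $E$, and put $p=e^{2\pi i\tau}$, $q=e^{2\pi ih}$.

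A *$\sigma$-module* is a finite-dimensional $K$-space with a bijection $\sigma$ that is semilinear for $g(x)\mapsto g(x+h)$. A *solution* is a $K$-linear map $J$ to the meromorphic functions on $\mathbb C$ such that $J(\sigma f)(x)=J(f)(x+h)$.

Let $[z]$ be the odd Jacobi theta function, and put
$$\Theta_d=\{[z]^{2d}Q(\wp(z)):\ Q\text{ a polynomial},\ \deg Q\le d\}.$$
A sign $\pm$ inside a function denotes the product over both signs.

Fix $n\ge2$ and $t_1,\dots,t_{2n+2}\in\mathbb C$ with $\sum t_i\notin\Lambda$; otherwise the construction degenerates. Fix also a normalisation point $y$. Put
$$c=\tfrac12\Big(h-\sum t_i\Big),\qquad u=c+x,\qquad v=c-x-h,\qquad \ell_w(z)=\frac{[w\pm z]}{[w\pm y]},$$
$$F(z)=\frac{[z+u][z+v]}{[u][v]}\prod_i[z+t_i],\qquad P(z)=\frac{F(z)-F(-z)}{[2z]}.$$
Since $F/[z]^{2n+4}$ is elliptic in both $z$ and $x$, we have $P\in K\otimes\Theta_n$. Moreover
$$[u][v]\,P(v)=[u+v]\prod_i[v+t_i]\ne0. \tag{1}$$
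Hence multiplication by $\ell_v$ is an isomorphism $K\otimes\Theta_{n-1}\to(K\otimes\Theta_n)/KP$. The same holds for $\ell_u$. The **elliptic hypergeometric module** is $M=K\otimes\Theta_{n-1}$, of rank $n$, with
$$\ell_v\cdot\sigma f\equiv \ell_u\cdot f\pmod{KP}\qquad(f\in\Theta_{n-1}). \tag{2}$$

This is the system of [RS, §5], with $m=n-1$, written without choosing a basis. To see this, suppose $|q|<1$. Let $\Gamma(z)=\Gamma_{p,q}(e^{2\pi iz})$ be the elliptic gamma function, and put $t_1'=t_1+n\tau$ and $t_i'=t_i$ for $i>1$. Consider
$$J(f)=\frac1{\Gamma(c\pm x\pm y)}\int f(z)\,\frac{\Gamma(c\pm x\pm z)\prod_i\Gamma(t_i'\pm z)}{\Gamma(\pm2z)}\,dz, \tag{3}$$
integrated over a period and continued meromorphically in the parameters. When $f$ is a product of factors $[t_i\pm z]$, these are the integrals $I_1^{(n-1)}$ of [RS], up to normalisation.

Let $Z$ be the expression (3) with $c+x,\ c-x$ replaced by $u,v$. The functional equation of $\Gamma$ gives $J(f)(x)=Z(\ell_vf)$ and $J(f)(x+h)=Z(\ell_uf)$. The two univariate recurrences of [RS, §4] express linearity in $f$ and the identity $Z(P)=0$. Thus (3) solves (2).

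For $n=2$ we obtain Spiridonov's elliptic hypergeometric equation. By [RS], $\bigwedge^jM$ is the system satisfied by the $j$-dimensional elliptic Dixon integrals $I_j^{(n-j)}$.

### 1.2. Previous results

* Rains and Spiridonov [RS] proved that the Galois group contains $SL_n$ generically, by degenerating to the Jordan–Pochhammer differential equation. Their uniqueness theorem and their proof of the transformation formula rest on this. The argument does not decide any particular choice of parameters.
* Dreyfus and Roques [DR] developed methods for equations of order two on $E$. Arreche, Dreyfus and Roques [ADR] proved irreducibility and differential transcendence for $n=2$, assuming that $p$, $q$ and the parameters satisfy no multiplicative relations beyond the forced ones.
* Rains [R1, R2] studied equations equipped with the symmetry $x\mapsto-x$ through sheaves on rational surfaces. Rigid equations, including the hypergeometric ones, correspond to $(-2)$-curves.

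### 1.3. Results

Let $\mathcal T=E/\mathbb Zh\cong\mathbb C^*/p^{\mathbb Z}q^{\mathbb Z}$. Its 2-torsion subgroup $\mathcal T[2]$ has eight elements. Throughout, $\xi$ ranges over $\mathcal T$ and $\omega$ over $\mathcal T[2]$. In $\mathcal T$ define
$$\kappa=2c,\qquad a_i=c+t_i,\qquad\text{so that}\qquad \sum a_i=n\kappa .$$
Put $k(\xi)=\#\{i:a_i=\xi\}$. Call the parameters **non-resonant** if
$$\kappa\ne0\qquad\text{and}\qquad a_i+a_j\neq\kappa\quad(i\ne j).$$
Equivalently, neither $\sum t_i$ nor any $t_i+t_j$ with $i\ne j$ lies in $\Lambda+\mathbb Zh$.

Choose $y$ so that the classes $y_+=c+y$ and $y_-=c-y$ are distinct, lie outside $\mathcal T[2]$, and differ from all $\pm a_i$. This excludes countably many $y$. Let $G\subset GL_n(\mathbb C)$ be the difference Galois group of $M$ over $K$. Changing $y$ tensors $M$ by a rank one module, so for the excluded $y$ the theorem below describes $\mathbb C^*G$.

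We write $GSp_n$ and $GO_n$ for the full groups of symplectic and orthogonal similitudes.

**Theorem A.** *The module $M$ is irreducible if and only if the parameters are non-resonant. In that case $G$ contains the scalars, and the first applicable line below describes it.*

1. *If the $a_i$ are distinct elements of $\mathcal T[2]$ (so $n\le3$), then $G/\mathbb C^*\cong(\mathbb Z/n)^2$.*
2. *If $n=2$ and four of the $a_i$ are distinct elements of $\mathcal T[2]$ with sum $0$, then $G=GO_2$, the group of monomial matrices.*
3. *If $n\ge3$, $2\kappa=0$ and $k(\xi)=k(-\xi)$ for all $\xi$, then $G=GSp_n$ when all $k(\omega)$ are even, and $G=GO_n$ otherwise.*
4. *In all other cases $G=GL_n$.*

Every tuple $(a_i;\kappa)$ with $\sum a_i=n\kappa$ and $\kappa\neq0$ comes from some $(t_i)$, and all the cases occur. For example:

* $GSp_n$ occurs for $n$ even, $\kappa$ of order 2, and the $a_i$ forming $n+1$ generic pairs $\pm b_j$.
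* $GO_n$ occurs when $\kappa,\omega_1,\omega_2$ is a basis of $\mathcal T[2]$ and the $a_i$ are $0,\ \omega_1,\ \omega_2,\ \omega_1+\omega_2+n\kappa$ together with $n-1$ generic pairs.
* $(\mathbb Z/3)^2$ occurs when $\kappa$ has order 3 and the eight $a_i$ exhaust $\mathcal T[2]$.

The next statement is the sharp form, for irreducible equations, of the uniqueness theorem of [RS].

**Corollary B.** *Assume non-resonance and let $1\le j\le n-1$. Let $\Phi$ be an invertible, meromorphic, 1-periodic matrix solution of the system $\Phi(x+h)=A_j(x)\Phi(x)$ attached to $\bigwedge^jM$. Define $B$ by $\Phi(x+\tau)=\Phi(x)B(x)$. The space of meromorphic 1-periodic matrices satisfying both equations has dimension $1$, unless $n\ge4$ and $G=GSp_n$. In that case its dimension is $1+\lfloor\min(j,n-j)/2\rfloor$.*

**Theorem C.** *In cases 3 and 4, let $J$ be a nonzero solution, let $0\neq f\in M$, and put $\varphi=J(f)$. Then $\varphi(x+h)/\varphi(x)$ is differentially transcendental over $K$. If $G\ne GO_n$, the functions $\varphi(x),\dots,\varphi(x+(n-1)h)$ and all their derivatives are algebraically independent over $K$.*

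In particular, in these cases the integral (3) is differentially transcendental whenever it is nonzero, with or without its prefactor. Indeed, the prefactor changes the ratio only by a quotient of theta functions.

To my knowledge, the classification in Theorem A, Corollary B and Theorem C are new. The non-resonance condition is the one suggested by Rains's geometric picture for symmetric equations; here irreducibility is proved with the symmetry forgotten. We do not compute $G$ when $M$ is reducible.

The model for Theorem A is the theorem of Beukers and Heckman [BH]. The use of the infinite dihedral group, and of two bundles pulled back from $\mathbb P^1$, follows [R1]. Comparing lattices from the two ends of an orbit goes back to [vH]; see [HC] for the dihedral setting. Proposition 2 is an analogue of Scott's inequality and Katz's index of rigidity [Sc, K2]; compare [R2, §4.5]. The proof of Theorem C adapts the integrability dichotomy of [HS, AS].

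## 2. Local invariants and an index inequality

### 2.1. Exponents

Let $U$ be a $\sigma$-module of rank $r$. A *model* of $U$ is a vector bundle $\mathcal U$ on $E$ with generic fibre $U$. Its stalks $\mathcal U_x$ are $\mathcal O_x$-lattices in $U$. Any two models agree at all but finitely many points.

Therefore the lattices $(\sigma^j\mathcal U)_x=\sigma^j(\mathcal U_{x+jh})$ stabilise as $j\to\pm\infty$. Their limits $L_x^\pm$ do not depend on $\mathcal U$.

Let $\epsilon$ be a uniformiser at $x$. Choose a basis $(e_i)$ of $L_x^+$ such that $(\epsilon^{\mu_i}e_i)$ is a basis of $L_x^-$. The multiset of *exponents*
$$\mu_\xi(U)=(\mu_1,\dots,\mu_r)$$
depends only on the class $\xi$ of $x$, and is zero for almost all $\xi$. Put $|\mu_\xi|=\sum|\mu_i|$. This is the length of $(L_x^++L_x^-)/(L_x^+\cap L_x^-)$.

Consider the involutions $s_0:x\mapsto-x$ and $s_1:x\mapsto-h-x$ of $E$, with quotient maps $\pi_0,\pi_1:E\to\mathbb P^1$. They generate an infinite dihedral group $D$. A *$D$-module* is a finite-dimensional $K$-space with semilinear involutions $s_0,s_1$. It is a $\sigma$-module with $\sigma=s_1s_0$. Each $s_i$ carries $L_x^\pm$ to $L_{s_ix}^\mp$, so $\mu_{-\xi}=-\mu_\xi$.

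### 2.2. Traces

Let $U$ be a $D$-module. Each class $\omega\in\mathcal T[2]$ contains exactly one point $x$ fixed by $s_0$ or $s_1$. Call that involution $s$. Put $O=\mathcal O_x$ and choose $\epsilon$ with $s\epsilon=-\epsilon$. For an $O$-lattice $L\subset U$, let $L^s$ be its set of $s$-fixed vectors, and put
$$\delta(L)=\operatorname{length}(L/OL^s).$$
If $L\subset L'$ has colength one, then $OL^s\subset OL'^s$ has colength 0 or 2. Hence
$$\delta(L')=\delta(L)\pm1. \tag{4}$$

**Lemma 1.** *One can write $L=O\otimes_{\mathbb C}W$, with $W=\bigoplus_{j\in\mathbb Z}W_j$, so that*
$$sw=\epsilon^{-j}\rho w\qquad(w\in W_j)$$
*for a linear map $\rho$ with $\rho W_j=W_{-j}$. For any such description, $\rho^2=(-1)^j$ on $W_j$, and*
$$2\delta(L)=\sum_j|j|\dim W_j+r-\operatorname{tr}\rho.$$

*Proof.* We have $U=U^s\oplus\epsilon U^s$. Let $B$ be the $O^s$-lattice of those $b\in U^s$ for which $a+\epsilon b\in L$ for some $a\in U^s$. Multiplying by $\epsilon$ shows that such an $a$ also lies in $B$. Thus $L\subset OB=B+L$, and $B$ surjects onto
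$$OB/L\cong\bigoplus_i O/\epsilon^{k_i}.$$
The elements $1$ of the summands, together with the elements $\epsilon$ of those with $k_i\ge2$, generate this module minimally over $O^s$. Lift them to $B$, and complete the lifts to a basis by vectors mapping to zero. Then $(L,s)$ is a direct sum of blocks of three kinds, where $e,e'$ are fixed by $s$:

* $Oe$. It has weight $0$, $\rho=1$ and $\delta=0$.
* $O\epsilon e$. It has weight $0$, $\rho=-1$ and $\delta=1$.
* The kernel of $Oe\oplus Oe'\to O/\epsilon^k$, $e\mapsto1$, $e'\mapsto\epsilon$, with $k\ge2$. It has basis $w=e'-\epsilon e$, $w'=\epsilon^{k-1}(e'+\epsilon e)$, and $sw=\epsilon^{1-k}w'$. So its weights are $\pm(k-1)$ and $\operatorname{tr}\rho=0$. Here $L$ and $OL^s$ have colengths $k$ and $2k$ in $Oe\oplus Oe'$, so $\delta=k$.

This proves existence. In any description, $s^2=1$ gives the value of $\rho^2$. Diagonalising $\rho$ on $W_0$, and pairing a basis of each $W_j$ with $j>0$ with its image under $\rho$, splits the description into such blocks. The formula holds for each block. ∎

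Apply the lemma to $L=L_x^+$. Since $L_x^-=sL_x^+$, the weights are the exponents $\mu_\omega$. Put $\delta_\omega=\delta(L_x^+)$ and $\operatorname{tr}_\omega(U)=\operatorname{tr}\rho$. The formula in the lemma shows that $\operatorname{tr}_\omega$ is well defined. If $b_\omega$ is the number of blocks of the last two kinds, then
$$\operatorname{tr}_\omega=r-2b_\omega,\qquad \delta_\omega=\tfrac12|\mu_\omega|+b_\omega. \tag{5}$$

The descriptions $(W,\rho)$ are compatible with sums, tensor products and duals. So $\operatorname{tr}_\omega$ is additive on direct sums, multiplicative on tensor products, and unchanged by duality. On $\operatorname{Sym}^2U$ and $\bigwedge^2U$ it equals, respectively,
$$\tfrac12\Big(\operatorname{tr}_\omega(U)^2\pm\sum_i(-1)^{\mu_{\omega,i}}\Big). \tag{6}$$
Finally,
$$U=U'\oplus s_0U'\text{ with }U'\text{ a }\sigma\text{-submodule}\quad\Longrightarrow\quad\operatorname{tr}_\omega(U)=0. \tag{7}$$
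Indeed, the map $(1,-1)$ identifies $(U,s_0,s_1)$ with $(U,-s_0,-s_1)$, whose traces are the negatives of those of $U$.

### 2.3. The index

Define
$$\chi(U)=\frac14\Big(\sum_\omega\operatorname{tr}_\omega(U)-\sum_\xi|\mu_\xi|\Big)
=2r-\frac12\sum_\omega\delta_\omega-\frac14\sum_{\xi\notin\mathcal T[2]}|\mu_\xi|. \tag{8}$$
The two expressions agree by (5).

**Proposition 2.** *For every $D$-module $U$,*
$$\dim_{\mathbb C}U^D+\dim_{\mathbb C}(U^\vee)^D\ge\chi(U).$$

*Proof.* Any model is $D$-stable on all but finitely many $D$-orbits. We redefine it on the remaining orbits and on the eight orbits $\omega$.

On an orbit $\xi\cup-\xi$ with $\xi\ne-\xi$, choose $x\in\xi$. Take the stalk at $x+jh$ to be $L^+$ for $j\ge0$ and $L^-$ for $j<0$. Extend to $-\xi$ by applying $s_0$. Stability under $s_1$ then fails only at $x-h$ and $-x$. The colengths of $L^+\cap L^-$ in the stalks at these two points add up to $|\mu_\xi|$.

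On an orbit $\omega$, let $x$ be the point fixed by $s=s_i$. Take $L^+$ at $x+jh$ for $j>0$ and $L^-$ for $j<0$. At $x$ take $L^+$ if $i=0$ and $L^-$ if $i=1$. The result is stable under both involutions, except possibly under $s$ at $x$.

Only finitely many stalks have changed, so we obtain a model $\mathcal U$. Let
$$\mathcal V_i=U^{s_i}\cap\pi_{i*}\mathcal U,$$
a rank $r$ bundle on $\mathbb P^1$. The stalk of $\pi_i^*\mathcal V_i$ is $(\mathcal U\cap s_i\mathcal U)_x$ if $s_ix\ne x$, and $\mathcal O_x\,\mathcal U_x^{s_i}$ if $s_ix=x$. So the colengths $l_i$ of $\pi_i^*\mathcal V_i\subset\mathcal U$ satisfy
$$2r-\tfrac12(l_0+l_1)=\chi(U).$$

By Riemann–Roch, $\mathcal V_i$ has Euler characteristic $r+\frac12(\deg\mathcal U-l_i)$, while $\mathcal U$ has Euler characteristic $\deg\mathcal U$. Consider the natural maps
$$\phi^j:H^j(\mathcal V_0)\oplus H^j(\mathcal V_1)\to H^j(\mathcal U),\qquad j=0,1.$$
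Counting dimensions gives
$$\chi(U)\le\dim\ker\phi^0+\dim\operatorname{coker}\phi^1.$$

Clearly $\ker\phi^0$ embeds in $U^D$. By Serre duality, the dual of $\operatorname{coker}\phi^1$ consists of the sections $\psi\,dx$ of $\mathcal U^\vee\otimes\Omega_E$ such that, for $i=0,1$ and all $w\in U^{s_i}$,
$$0=\operatorname{Tr}_{\pi_i}(\psi(w)\,dx)=\big(\psi(w)-s_i(\psi(w))\big)\,dx.$$
Since $U^{s_i}$ spans $U$, such a $\psi$ is fixed by $s_0$ and $s_1$. ∎

### 2.4. Even models

A model is *$s_i$-even* if it is the pullback by $\pi_i$ of a bundle with generic fibre $U^{s_i}$. Equivalently, it is $s_i$-stable and $s_i$ acts trivially on its fibres at the fixed points. Evenness passes to tensor products, duals, determinants, and the induced models of $D$-submodules and quotients.

An *elementary step* enlarges or shrinks one stalk by length one.

**Lemma 3.** *Let $\mathcal U_i$ be an $s_i$-even model for $i=0,1$. Suppose $\mathcal U_1$ is obtained from $\mathcal U_0$ by elementary steps. Let $d(\xi)$ be the number of steps at points of $\xi$, and let $m(\xi)$ be the number of enlargements minus the number of shrinkings there. Then*
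$$|\mu_\xi|\le d(\xi)+d(-\xi),\qquad \sum_j\mu_{\xi,j}=m(\xi)-m(-\xi),$$
$$\delta_\omega\le d(\omega),\qquad \delta_\omega\equiv d(\omega)\pmod 2.$$
*In particular $\chi(U)\ge2r-\frac12\sum_\xi d(\xi)$. If the two models differ on $\xi\cup-\xi$ only by twisting with a divisor, then all entries of $\mu_\xi$ are equal.*

*Proof.* At $x\in\xi$, the stalks of
$$\dots,\ \sigma^{-1}\mathcal U_1,\ \mathcal U_0,\ \mathcal U_1,\ \sigma\mathcal U_0,\ \sigma\mathcal U_1,\ \dots$$
lead from $L_x^-$ to $L_x^+$. The passages $\sigma^j\mathcal U_0\to\sigma^j\mathcal U_1$ use each step over $\xi$ once. The passage $\mathcal U_1\to\sigma\mathcal U_0$ is the image under $s_1$ of $\mathcal U_1\to\mathcal U_0$. So the remaining passages use each step over $-\xi$ once, reversed. This gives the assertions on $\mu_\xi$.

If $s_ix=x$, then $s_i$ reflects the chain about $(\mathcal U_i)_x$, a lattice with $\delta=0$. So $L_x^+$ is reached from it in $d(\omega)$ steps, and (4) applies. The bound on $\chi$ follows from (8). ∎

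**Lemma 4.** *Let $\Delta$ be a divisor on $E$, with total multiplicity $m(\xi)$ on the class $\xi$. A rank one $D$-module $N_\Delta$ with even models satisfying $\mathcal N_1=\mathcal N_0(\Delta)$ exists if and only if $\deg\Delta$ is even and $\sum m(\xi)\xi=0$ in $\mathcal T$. Every rank one $D$-module arises in this way, and*
$$\mu_\xi(N_\Delta)=m(\xi)-m(-\xi),\qquad\operatorname{tr}_\omega(N_\Delta)=(-1)^{m(\omega)}.$$

*Proof.* Even models exist by Hilbert's Theorem 90. So a rank one $D$-module amounts to an identification of the generic fibres of $\pi_0^*\mathcal O(d_0)$ and $\pi_1^*\mathcal O(d_1)$ for some $d_0,d_1$. The fibres of $\pi_0$ and $\pi_1$ have degree 2, and their sums in $E$ are $0$ and $-h$. Abel's theorem gives the criterion, and Lemma 3 gives the invariants. ∎

If a rank one $D$-module is trivial as a $\sigma$-module, its $\sigma$-fixed generator satisfies $s_0e=s_1e=\pm e$. So **a rank one module whose eight traces are not all equal is nontrivial as a $\sigma$-module.**

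## 3. Irreducibility and the local invariants of $M$

Let $s_0$ act on $M=K\otimes\Theta_{n-1}$ through $K$. The involution $s_1$ swaps $u$ and $v$, so it acts on $(K\otimes\Theta_n)/KP$. Transport this action to $M$ by $\ell_v$. Then (2) says that $\sigma=s_1s_0$, so $M$ is a $D$-module.

The model $\mathcal M_0=\mathcal O_E\otimes\Theta_{n-1}$ is $s_0$-even. The image of $\mathcal O_E\otimes\Theta_n$ modulo $KP$, transported to $M$, is an $s_1$-even model $\mathcal M_1$. Put
$$Y=(c-h+y)+(c-h-y),\qquad x_i=c-h+t_i.$$
The point $x_i$ has class $a_i$, and the points of $Y$ have classes $y_+,y_-$, whose sum is $\kappa$.

Locally, $\ell_v\mathcal M_0(-Y)$ equals $[v\pm z]\,\mathcal O\otimes\Theta_{n-1}$. This is the kernel of the surjection $\mathcal O\otimes\Theta_n\to\mathcal O$ given by evaluation at $z=v$. Since $[u][v]P$ is holomorphic in $x$, (1) gives
$$\mathcal M_0(-Y)\subset\mathcal M_1,\qquad \mathcal M_1/\mathcal M_0(-Y)\cong\mathcal O_Z\quad\text{for a divisor }0\le Z\le\sum_i(x_i). \tag{9}$$

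Say that a $D$-module $N$ has *type* $S\subset\{1,\dots,2n+2\}$ if it has even models with $\mathcal N_0(-Y)\subset\mathcal N_1$, the determinant of the inclusion having divisor $\sum_{i\in S}(x_i)$. Thus $M$ has a type. Its $D$-composition factors, with the induced models, have types that partition it.

If $N$ has rank $r$ and type $S$, then Lemma 4 applied to $\det N$ gives
$$|S|\text{ is even},\qquad\sum_{i\in S}a_i=r\kappa. \tag{10}$$
Call the classes $\pm y_+,\pm y_-$ *auxiliary*. By Lemma 3, all exponents of $N$ at an auxiliary class are equal.

**Proposition 5.** *Let $N$ be an irreducible $D$-module of rank $r\ge2$ and type $S$. Then $|S|\ge2r+2$. If $M$ itself is $D$-irreducible, then $Z=\sum(x_i)$ and $\chi(\operatorname{End}M)=2$, and the invariants of $M$ at non-auxiliary classes are:*

| class | exponents | trace |
|---|---|---|
| $\xi\notin\mathcal T[2]$ | $(k(\xi),0,\dots,0,-k(-\xi))$ | |
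| $\omega$ with $k(\omega)=0$ | $(0,\dots,0)$ | $n$ |
| $\omega$ with $k(\omega)>0$ | $(k(\omega)-1,0,\dots,0,1-k(\omega))$ | $n-2$ |

*Proof.* The module $\operatorname{End}N$ is self-dual. By Schur's lemma and Proposition 2, $\chi(\operatorname{End}N)\le2$.

The exponents of $\operatorname{End}N$ are the differences $\mu_i-\mu_j$. They vanish at auxiliary classes. Elsewhere
$$\sum_{i,j}|\mu_i-\mu_j|\le2(r-1)|\mu|,$$
with equality only if $\mu$ has at most one positive and at most one negative entry. The traces of $\operatorname{End}N$ satisfy
$$(r-2b_\omega)^2\ge r^2-4(r-1)b_\omega,$$
with equality only if $b_\omega\le1$.

Let $\sum'$ run over the non-auxiliary classes outside $\mathcal T[2]$. By (5), (8) and Lemma 3,
$$2\ \ge\ \chi(\operatorname{End}N)\ \ge\ 2r^2-(r-1)\Big(\sum_\omega\delta_\omega+\tfrac12{\sum}'|\mu_\xi|\Big)\ \ge\ 2r^2-(r-1)|S|.$$
Hence $|S|\ge2r+2$.

For $N=M$ we also have $|S|\le2n+2$, so every inequality above is an equality. In particular $\delta_\omega=k(\omega)$, and $|\mu_\xi|=k(\xi)+k(-\xi)$ for the classes in $\sum'$. The table follows from the two equality conditions, from (5), and from $\sum_j\mu_{\xi,j}=k(\xi)-k(-\xi)$. ∎

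**Proof of the irreducibility criterion.** Assume non-resonance. By (10), a rank one composition factor cannot have $|S|=0$ or $2$. Together with Proposition 5, this shows that every $D$-composition factor satisfies $|S|\ge2r+2$. The ranks add up to $n$, and the sizes $|S|$ add up to at most $2n+2$. So there is only one factor, and $M$ is $D$-irreducible.

Suppose $M$ had a proper nonzero $\sigma$-submodule $U'$. Both $U'\cap s_0U'$ and $U'+s_0U'$ are $D$-stable, so $M=U'\oplus s_0U'$. By (7), all traces of $M$ vanish. The table then forces $n=2$ and $k(\omega)>0$ for all eight $\omega$. This is impossible with six parameters, so $M$ is irreducible.

Conversely, suppose the parameters are resonant and $M$ is irreducible. Then $Z=\sum(x_i)$. Put $Z'=0$ if $\kappa=0$. Otherwise put $Z'=(x_i)+(x_j)$, where $a_i+a_j=\kappa$ and $i\neq j$. By Lemma 4, $N=N_{Z'-Y}$ exists.

The cokernel in (9) is cyclic at each point. So the two even models of $M\otimes N^\vee$ differ by
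$$\deg(Z-Z')+(n-1)\deg Z'\le4n-2$$
elementary steps. Lemma 3 gives $\chi(M\otimes N^\vee)\ge1$. By Proposition 2 there is a nonzero morphism $N\to M$ or $M\to N$, a contradiction. ∎

From now on the parameters are non-resonant. The four auxiliary classes are then distinct, and
$$\mu_{y_+}(M)=\mu_{y_-}(M)=(-1,\dots,-1). \tag{11}$$

## 4. The Galois group

We use the Tannakian description of $G$ [PS, §1.4]. A fibre functor $\mathsf F$ identifies the tensor category of $\sigma$-modules generated by $M$ with the category of representations of $G$. Put $V=\mathsf F(M)$. This representation is faithful and irreducible, so $G$ is reductive.

### 4.1. Three lemmas

**Lemma 6.** *For each $\xi$ there is a cocharacter $\mathbb C^*\to G$ whose weights on $\mathsf F(U)$ are $\mu_\xi(U)$, for every $U$ in this category.*

*Proof.* Fix $x\in\xi$, and let $R=\mathbb C[[\epsilon]]$ be the completed local ring. The functors $U\mapsto L_x^\pm(U)\otimes R$ are tensor functors. They are exact, because an exact sequence of $K$-spaces is exact on the stalks of any given models at almost all points.

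By [DM, Theorem 3.2], the tensor isomorphisms from $\mathsf F\otimes R$ to either functor form a $G$-torsor over $R$. These torsors are trivial, by smoothness and Hensel's lemma. The two functors agree after inverting $\epsilon$. So the relative position of the two lattices is given, for all $U$ at once, by one element of $G(\mathbb C((\epsilon)))$. By the Cartan decomposition, this element lies in $G(R)\lambda(\epsilon)G(R)$ for a cocharacter $\lambda$. ∎

By (11), **$G$ contains the scalars**. By the table, outside case 1, **$G$ contains a cocharacter with weights $(k,0,\dots,0,-l)$, where $k,l\ge0$ and $k+l>0$.**

**Lemma 7.** *A nonzero $\sigma$-module with all exponents zero has a $\sigma$-stable model and a rank one submodule. If it is semisimple, it is a direct sum of rank one modules.*

*Proof.* The lattices $L_x^+=L_x^-$ form a $\sigma$-stable model $\mathcal U$. A line bundle invariant under translation by the non-torsion point $h$ has degree zero. Apply this to the determinants of $\mathcal U$ and of its maximal destabilising subbundle. It follows that $\mathcal U$ is semistable of degree zero.

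By Atiyah's classification [At], $\operatorname{Hom}(\mathcal L,\mathcal U)\ne0$ for some line bundle $\mathcal L$ of degree zero. Such an $\mathcal L$ is translation invariant, so $\sigma$ induces an automorphism of this finite-dimensional space. An eigenvector gives a rank one submodule. The last assertion follows by applying this to each irreducible summand. ∎

**Lemma 8.** *Let $\mathfrak g=\mathbb C\oplus\mathfrak s\subset\mathfrak{gl}_n$, with $\mathfrak s$ semisimple and irreducible. Suppose $\mathfrak g$ contains $H=\operatorname{diag}(k,0,\dots,0,-l)$, where $k,l\ge0$ and $k+l>0$. Then $\mathfrak s$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$.*

*Proof.* We use two results of Kostant [K1, Theorems 1.1 and 1.2]. An irreducible semisimple subalgebra containing $\operatorname{diag}(n-1,-1,\dots,-1)$ is $\mathfrak{sl}_n$. One containing $\operatorname{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$. These cover the cases $kl=0$ and $k=l$.

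In the remaining case we use Gabber's torus trick. The numbers $0,\pm k,\pm l,\pm(k+l)$ are distinct. So $\operatorname{ad}E_{11}$, where $E_{11}=\operatorname{diag}(1,0,\dots,0)$, is scalar on each eigenspace of $\operatorname{ad}H$. It is therefore a polynomial in $\operatorname{ad}H$, and $E_{11}$ normalises $\mathfrak s$. Derivations of $\mathfrak s$ are inner, so Schur's lemma gives $E_{11}\in\mathfrak g$. The first result now applies. ∎

### 4.2. Cases 1 and 2

In case 1, all exponents of $\operatorname{End}M$ vanish. By Lemma 7, $\operatorname{End}V$ is a sum of characters. So $G/\mathbb C^*$, which acts faithfully on it, is abelian.

By Schur's lemma, each of these characters has multiplicity one and an invertible eigenvector. Taking determinants shows that its order divides $n$. Products of the eigenvectors are again eigenvectors, so the $n^2$ characters form a group. By faithfulness this is the character group of $G/\mathbb C^*$. Since $n$ is 2 or 3, we get $G/\mathbb C^*\cong(\mathbb Z/n)^2$.

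In case 2, let $\Pi\subset\mathcal T[2]$ be the given set of four elements. Lemma 4 gives a rank one module $N$ with zero exponents and with trace $-1$ exactly on $\Pi$. It is nontrivial as a $\sigma$-module. The traces of $M$ vanish on $\Pi$, so
$$\chi(\operatorname{End}M\otimes N)=\chi(\operatorname{End}M)=2.$$
Proposition 2 and irreducibility give $M\cong M\otimes N$.

Thus some invertible $X\in\operatorname{End}V$ is an eigenvector of $G$ for a nontrivial character. This $X$ has trace zero, and $G$ permutes its two eigenlines. So $G\subset GO_2$. Since $G$ contains the scalars and a non-scalar cocharacter, it contains the diagonal torus. Since $G$ is irreducible, $G=GO_2$.

### 4.3. The identity component

**Proposition 9.** *Outside cases 1 and 2, $G^\circ$ acts irreducibly.*

*Proof.* Suppose not. Then $\operatorname{End}_{G^\circ}V$ has dimension greater than one. The group $G$ acts on it through a finite quotient. By Lemmas 6 and 7, it is a sum of characters.

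As in §4.2, the characters occurring in $\operatorname{End}V$ have multiplicity one and form a group of exponent dividing $n$. So one of them has prime order $\nu$, with $\nu\mid n$. Let $C=KX\subset\operatorname{End}M$ be the corresponding rank one submodule. Its exponents vanish by Lemma 6. We have $X^\nu\in K^*$. Also $\operatorname{Tr}X^j=0$ for $\nu\nmid j$, because the trace is a morphism to the trivial module.

We claim that $s_0C=KX^{-1}$. Let $\mathcal L$ be a $\sigma$-stable model of $C$. Make $C\otimes s_0C$ a $D$-module by $s_i(a\otimes b)=s_ib\otimes s_ia$. The model $\mathcal L\otimes s_0\mathcal L$ is $D$-stable. At a fixed point of $s_i$ it has an invariant generator $e\otimes s_ie$, so it is even for both involutions. By Lemma 3 and Proposition 2, $C\otimes s_0C$ is trivial. The claim now follows from multiplicity one.

*Suppose $\nu=2$.* Then $C$ is a $D$-module, and evaluation gives a $D$-isomorphism $C\otimes M\cong M$. Let
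$$\Pi=\{\omega:\operatorname{tr}_\omega(C)=-1\}.$$
By Lemma 4, $\Pi$ has even size and sum zero. It is nonempty, since otherwise $\chi(C)=2$ and $C$ would be trivial. Hence $|\Pi|$ is 4 or 8. The traces of $M$ vanish on $\Pi$. By the table, $n=2$ and $\Pi$ is contained in $\{a_1,\dots,a_6\}$. So we are in case 1 or 2.

*Suppose $\nu$ is odd.* Conjugation by $X$ commutes with $\sigma$. It splits $\operatorname{End}M$ into eigenspaces $U_\zeta$ with $\zeta^\nu=1$. By the claim, $s_0U_\zeta=U_{\zeta^{-1}}$. Moreover
$$\operatorname{rank}U_1=\frac1\nu\sum_{j=0}^{\nu-1}\operatorname{Tr}X^j\operatorname{Tr}X^{-j}=\frac{n^2}\nu .$$
By (7), for every $\omega$,
$$\operatorname{tr}_\omega(M)^2=\operatorname{tr}_\omega(U_1)\le n^2/\nu .$$
The table forces $k(\omega)>0$ for all $\omega$, and $(n-2)^2\le n^2/3$. Thus $n\le4$, and $\nu\mid n$ gives $n=3$. So we are in case 1. ∎

### 4.4. Cases 3 and 4

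Outside cases 1 and 2, Proposition 9 and Lemma 8 show that $G^\circ$ is $GL_n$, $GSp_n$ or $GO_n^\circ$. For $n=2$, irreducibility of $G^\circ$ gives $G=GL_2$. Assume $n\ge3$.

**Necessity of the conditions in case 3.** Suppose $G\ne GL_n$. Then $V\otimes V$ contains exactly one $G$-stable line, namely the invariants of the derived group of $G^\circ$. By uniqueness, the corresponding submodule $N\subset M\otimes M$ is $D$-stable. So $M^\vee\otimes N\cong M$ as $D$-modules.

Since $\operatorname{tr}_\omega(M)\ge n-2>0$, all traces of $N$ equal 1. At a non-auxiliary class, the second largest exponent of both $M$ and $M^\vee$ is zero. Hence $\mu_\xi(N)=0$ there, and $k(\xi)=k(-\xi)$. At $y_+$ and $y_-$, the exponent of $N$ is $-2$ by (11).

Write $N=N_\Delta$. By Lemma 4, the multiplicity function of $\Delta+2Y$ is invariant under $\xi\mapsto-\xi$ and even on $\mathcal T[2]$. So $\Delta+2Y$ sums to zero in $\mathcal T$. Since $\Delta$ also sums to zero, $2\kappa=0$. This proves case 4.

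**Sufficiency.** Assume the conditions of case 3. By Lemma 4, $N=N_{-2Y}$ exists. Put
$$U_+=\operatorname{Sym}^2M\otimes N^\vee,\qquad U_-={\textstyle\bigwedge^2}M\otimes N^\vee.$$
Their exponents vanish at auxiliary classes. At any other class, $M$ has exponents $(j,0,\dots,0,-j)$ for some $j\geq 0$, and then
$$|\mu_\xi(U_\pm)|=2j(n-1\pm1).$$
By (6) and the table,
$$\operatorname{tr}_\omega(U_\pm)=\frac{n^2\pm n}2-\begin{cases}0,&k(\omega)=0,\\ 2(n-1),&k(\omega)\text{ odd},\\ 2(n-1\pm1),&k(\omega)\text{ even and positive}.\end{cases}$$
Let $e$ be the number of $\omega$ with $k(\omega)$ odd. Summing, and using $\sum k(\xi)=2n+2$, we get
$$4\chi(U_\pm)=4(n^2\pm n)-2(2n+2)(n-1\pm1)\pm2e.$$
That is,
$$\chi(U_+)=\frac e2,\qquad\chi(U_-)=2-\frac e2.$$

By Proposition 2, $G$ preserves a nonzero bilinear form up to the character given by $N$ or its inverse. The form is alternating if $e=0$ and symmetric if $e>0$. It is nondegenerate by irreducibility. So $G=GSp_n$ if $e=0$, and $GO_n^\circ\subset G\subset GO_n$ if $e>0$.

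For odd $n$, the group $GO_n$ is connected. For even $n$, it remains to show that $\det M\otimes N^{-n/2}$ is a nontrivial $\sigma$-module. Its traces are $(-1)^{k(\omega)}$. Choose $\omega$ with $k(\omega)$ odd. Non-resonance gives $k(\omega+\kappa)=0$. So the traces are not all equal, and $G=GO_n$. This completes the proof of Theorem A. ∎

## 5. Consequences

### Proof of Corollary B

As in [RS, §3], the map $\Phi'\mapsto\Phi'\Phi^{-1}$ identifies the simultaneous solutions with the elliptic matrices $Q$ satisfying $Q(x+h)=A_jQA_j^{-1}$. So the dimension is that of $\operatorname{End}_G(\bigwedge^jV)$.

For $n\le3$, the representation $\bigwedge^jV$ is $V$ or $V^\vee\otimes\det V$, and hence irreducible. All exterior powers are irreducible for $GL_n$ and for the full group $GO_n$. For $GSp_n$, the representation $\bigwedge^jV$ is a sum of $1+\lfloor\min(j,n-j)/2\rfloor$ inequivalent irreducibles. ∎

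### Proof of Theorem C

Choose a basis of $M$, and regard $J$ as a vector with $J(x+h)=A(x)J(x)$. Put $n'=n-1$ if $G=GO_n$, and $n'=n$ otherwise. Note that $n'\ge2$. We show that for every $d\geq 0$,
$$\operatorname{trdeg}_KK\big(J,J',\dots,J^{(d)}\big)\ge n'(d+1). \tag{12}$$

**Prolongations.** Let $R_d=\mathbb C[\eta]/\eta^{d+1}$. The truncated Taylor series $J(x+\eta)$ solves the system of rank $n(d+1)$ with matrix $A(x+\eta)$. The Picard–Vessiot solution space $V_d$ of this system is free of rank $n$ over $R_d$. Its Galois group $G_d$ acts $R_d$-linearly.

In case 3, the identity expressing invariance of the bilinear form up to a scalar remains true after replacing $x$ by $x+\eta$. So in all cases $G_d\subset G(R_d)$ in a suitable basis.

The reductions $G_j\to G_{j-1}$ are surjective. Their kernels have the form $1+\eta^j\mathfrak k_j$, where $\mathfrak k_j$ is a $G$-stable subspace of $\operatorname{Lie}G=\mathbb C\oplus\mathfrak s$. Taking commutators gives $[\mathfrak k_1,\mathfrak k_j]\subset\mathfrak k_{j+1}$.

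The $G$-module $\mathfrak s$ is irreducible. This holds also for $GO_4$, whose reflections swap the two simple factors. So either $\mathfrak k_1\subset\mathbb C$ or $\mathfrak k_1\supset\mathfrak s$.

**The first alternative is impossible.** If $\mathfrak k_1\subset\mathbb C$, then $G_1$ acts on $\operatorname{End}_{R_1}V_1$ through the reductive group $G$. So the first prolongation of the system attached to $\operatorname{End}M$ splits. If $C$ is the matrix of that system, this means that some matrix $Q$ over $K$ satisfies
$$C'(x)=Q(x+h)C(x)-C(x)Q(x).$$
The product $C_j(x)=C(x+(j-1)h)\cdots C(x-jh)$ then satisfies
$$C_j'(x)=Q(x+jh)C_j(x)-C_j(x)Q(x-jh).$$
At any given point, this linear differential equation has holomorphic coefficients for large $j$. So $C_j$ is holomorphic there, and likewise $C_j^{-1}$. Hence all exponents of $\operatorname{End}M$ vanish. By the table, this happens only in case 1.

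**Orbit dimensions.** Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, we get $\mathfrak k_j\supset\mathfrak s$ for all $j\ge1$. Let $w\in V_d$ have nonzero reduction $w_0$ modulo $\eta$. Filtering the tangent space of its orbit by powers of $\eta$ gives
$$\dim G_dw\ge(d+1)\dim\mathfrak s w_0=n'(d+1).$$

The ideal of polynomial relations over $K$ among the entries of $J,\dots,J^{(d)}$ is $\sigma$-stable. Apply the fibre functor to its parts of bounded degree. This gives a $G_d$-stable ideal of $\mathbb C[V_d]$ with the same Hilbert function. So the dimension of its zero set is the left side of (12).

Since $J\ne0$, neither ideal contains a power of the ideal generated by the coordinates of order zero. By the Nullstellensatz, the zero set contains a point $w$ with $w_0\ne0$. It then contains the orbit of $w$, which proves (12).

**Conclusion.** Since $M$ is irreducible, $f,\sigma f,\dots,\sigma^{n-1}f$ is a basis. In this basis the entries of $J$ are $\varphi(x),\dots,\varphi(x+(n-1)h)$, and in particular $\varphi\neq0$. For $n'=n$, (12) is the asserted algebraic independence.

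If $\varphi(x+h)/\varphi(x)$ were differentially algebraic over $K$, so would be all the ratios $\varphi(x+jh)/\varphi(x)$. The left side of (12) would then be at most $d+O(1)$, contradicting $n'\ge2$. ∎
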